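\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\si}{S_{\mathbf{i}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Inhomogeneous self-affine sets]{The upper box dimension of inhomogeneous self-affine sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burrell and Fraser that an inhomogeneous self-affine set has upper box dimension no larger than the greater of its affinity dimension and the upper box dimension of its condensation set. One fixed iterate of the equation defining the set bounds its normalised covering numbers by a constant plus half of their own supremum, and the theorem follows. The argument needs no stoppings and no orbital set. Falconer's bound for homogeneous self-affine sets, an ingredient of the original proof, is obtained as a special case.
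\end{abstract}

\maketitle

\section{Introduction}

An affine \emph{iterated function system} (IFS) on $\R^n$ consists of finitely many invertible affine maps $S_1,\dots,S_N$ for which there is $\lambda\in(0,1)$ with
\[
|S_i(x)-S_i(y)|\leq\lambda|x-y|
\]
for all $x,y\in\R^n$ and all $i\in\I=\{1,\dots,N\}$. To each compact set $C\subset\R^n$, called a \emph{condensation set}, there corresponds exactly one non-empty compact set $F_C$ satisfying
\begin{equation}\label{attractor}
F_C=C\cup\bigcup_{i\in\I}S_i(F_C).
\end{equation}
This is the \emph{inhomogeneous self-affine set} generated by the IFS and $C$, a construction due to Barnsley and Demko \cite{BD} and Hata \cite{Hata}. The choice $C=\emptyset$ gives the usual, or \emph{homogeneous}, self-affine set $F_\emptyset$. For a word $\bi=(i_1,\dots,i_k)\in\I^k$ we put $\si=S_{i_1}\circ\dots\circ S_{i_k}$, with the empty word giving the identity.

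Given a bounded set $E\subset\R^n$, let $N_\delta(E)$ be the least number of sets of diameter at most $\delta$ that cover $E$. The \emph{upper box dimension} of $E$ is
\[
\ubd E=\limsup_{\delta\to0}\frac{\log N_\delta(E)}{-\log\delta},
\]
where $\ubd\emptyset=0$ by convention. Covering by cubes of side $\delta$ instead changes $N_\delta(E)$ by a bounded factor, and so leads to the same dimension.

Much of the work on inhomogeneous attractors asks whether
\begin{equation}\label{expected}
\ubd F_C=\max\left\{\ubd F_\emptyset,\ \ubd C\right\}.
\end{equation}
For similarities, this was proved under separation conditions by Olsen and Snigireva \cite{OS} and by Fraser \cite{Fraser}. It can fail for overlapping similarities \cite{BFM} and for self-affine carpets \cite{carpets}. The inequality `$\leq$' is restored if $\ubd F_\emptyset$ is replaced by a suitable exponent computed from the maps. Fraser \cite{Fraser} showed this with the similarity dimension, Burrell \cite{Burrell} with the upper Lipschitz dimension for bi-Lipschitz systems, and Burrell and Fraser \cite{BF} with the affinity dimension for affine systems. Recently Wu \cite{Wu} extended the last result to $C^1$ systems, building on work of Feng and Simon \cite{FS}.

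We recall the affinity dimension from \cite{Falconer}. Let $\alpha_1(S)\geq\dots\geq\alpha_n(S)>0$ be the singular values of the linear part of an invertible affine map $S$. For $0<t\leq n$ and $m=\lceil t\rceil$, the \emph{singular value function} is
\[
\phi^t(S)=\alpha_1(S)\cdots\alpha_{m-1}(S)\,\alpha_m(S)^{t-m+1}.
\]
One also sets $\phi^0(S)=1$, and $\phi^t(S)=(\alpha_1(S)\cdots\alpha_n(S))^{t/n}$ for $t>n$. The \emph{affinity dimension} of the IFS is $s=\lim_{k\to\infty}s_k$, where $s_k\geq 0$ is determined by
\begin{equation}\label{sk}
\sum_{\bi\in\I^k}\phi^{s_k}(\si)=1.
\end{equation}

\section{Results}

We give a new proof of the main result of \cite{BF}, which is Theorem 2.1 there.

\begin{theorem}[Burrell--Fraser]\label{main}
For every affine IFS on $\R^n$, with affinity dimension $s$, and every compact set $C\subset\R^n$,
\[
\max\left\{\ubd F_\emptyset,\ \ubd C\right\}\leq\ubd F_C\leq\max\left\{s,\ \ubd C\right\}.
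\]
\end{theorem}

Our proof allows $C=\emptyset$ and assumes nothing about $\ubd F_\emptyset$. It therefore establishes both parts of the following corollary, the first due to Falconer \cite{Falconer} and the second to Burrell and Fraser \cite{BF}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main},
\begin{enumerate}
\item $\ubd F_\emptyset\leq s$;
\item formula \eqref{expected} holds whenever $\ubd F_\emptyset=s$ or $\ubd C\geq s$.
\end{enumerate}
\end{corollary}

The proof in \cite{BF} starts from the decomposition of $F_C$ into $F_\emptyset$ and the orbital set, which is the union of all the sets $\si(C)$, and quotes Falconer's bound for $F_\emptyset$. At each scale $\delta$ it divides the sets $\si(C)$ into large and small ones, and gathers the small ones by means of a stopping, that is, a family of words at which a singular value first drops below $\delta$. The two classes have separate covering estimates, which are summed using a second result of Falconer, the convergence of $\sum\phi^t(\si)$ over all finite words for $t>s$. The proof in \cite{Wu} has the same division into two classes, and also uses topological pressure.

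We dispense with all of these steps by comparing $F_C$ with itself. We work with words of a single length, independent of $\delta$, and estimate each piece $\si(F_C)$ by the unknown covering number of $F_C$ at a coarser scale. After normalisation the coefficients of these unknowns add up to at most $1/2$, so they can be absorbed into the left-hand side. The only outside fact needed is the singular value decomposition.

The individual devices have precedents. Lemma \ref{cover} is the classical covering estimate of Douady and Oesterl\'e \cite{DO} and Falconer \cite{Falconer}, and a version of it is also the estimate for the large pieces in \cite{BF}. Passing to a high iterate to overcome the constant in that estimate is standard for invariant sets of smooth maps, see \cite{DO,Hunt,CI}, and is done for IFSs in \cite{FS,Wu}. Iterating \eqref{attractor} at the cost of a larger condensation set appears in \cite{Burrell,Wu}. Recursions across scales were used for the covering numbers of self-similar sets by Lalley \cite{Lalley}, and for inhomogeneous self-similar measures in \cite{OS}. The recursive estimate of \cite{FS,Wu} is of a different kind: it runs along the letters of one word and is afterwards summed over a stopping. Our contribution is to notice that, for a fixed high iterate, the affine problem reduces to the single recursion \eqref{recursion} below.

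\section{Proof of Theorem \ref{main}}

For the lower bound it is enough that $F_C$ contains $C$ and $F_\emptyset$. The first inclusion is part of \eqref{attractor}. For the second, let $d=\max_{x\in F_\emptyset}\dist(x,F_C)$. Each point of $F_\emptyset$ has the form $S_i(y)$ with $y\in F_\emptyset$, and $S_i(F_C)\subset F_C$. Hence $d\leq\lambda d$, and so $d=0$.

The upper bound is trivial if $\max\{s,\ubd C\}\geq n$. Otherwise, fix any $t$ with
\[
\max\left\{s,\ \ubd C\right\}<t\leq n.
\]
It suffices to prove that $\ubd F_C\leq t$. Put $m=\lceil t\rceil$ and $c=(2\sqrt n)^n$, and for bounded $E\subset\R^n$ write
\[
M_\delta(E)=\delta^tN_\delta(E).
\]

\subsection{A preliminary lemma}

\begin{lemma}\label{cover}
If $S$ is an invertible affine map, $E\subset\R^n$ is bounded and $\delta>0$, then
\[
M_\delta(S(E))\leq c\,\phi^t(S)\,M_{\delta/\alpha_m(S)}(E).
\]
\end{lemma}

\begin{proof}
Write $\alpha_j=\alpha_j(S)$ and $r=\delta/\alpha_m$. A set of diameter at most $r$ lies in a cube of side $r$ with any prescribed orientation. By the singular value decomposition, we may orient this cube so that $S$ maps it onto a cuboid with sides $\delta\alpha_j/\alpha_m$, $j=1,\dots,n$. Cut the $j$th side into $\lceil\sqrt n\,\alpha_j/\alpha_m\rceil$ equal parts. The resulting cells have diameter at most $\delta$, and their number is at most
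\[
\prod_{j=1}^n2\sqrt n\,\max\left\{1,\frac{\alpha_j}{\alpha_m}\right\}
=c\,\frac{\alpha_1\cdots\alpha_{m-1}}{\alpha_m^{m-1}}
=c\,\phi^t(S)\,\alpha_m^{-t}.
\]
Thus $N_\delta(S(E))\leq c\,\phi^t(S)\,\alpha_m^{-t}N_r(E)$. Now multiply by $\delta^t$.
\end{proof}

\subsection{Proof of the upper bound}

On $[0,n]$, the function $u\mapsto\log\phi^u(\si)$ is continuous and piecewise linear, with slopes $\log\alpha_j(\si)\leq k\log\lambda$ for $\bi\in\I^k$. Since $s_k\to s<t$, it follows from \eqref{sk} that, for large $k$,
\[
\sum_{\bi\in\I^k}\phi^t(\si)\leq\lambda^{k(t-s_k)}\sum_{\bi\in\I^k}\phi^{s_k}(\si)=\lambda^{k(t-s_k)},
\]
and this tends to $0$. We may therefore fix $k$, for the rest of the proof, such that
\begin{equation}\label{half}
c\sum_{\bi\in\I^k}\phi^t(\si)\leq\frac12.
\end{equation}

Applying \eqref{attractor} $k$ times gives
\[
F_C=D\cup\bigcup_{\bi\in\I^k}\si(F_C),
\qquad\text{where}\quad
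D=\bigcup_{j=0}^{k-1}\ \bigcup_{\bi\in\I^j}\si(C).
\]
Writing $a_{\bi}=\alpha_m(\si)\in(0,1)$, we obtain from Lemma \ref{cover} and \eqref{half} that
\begin{equation}\label{recursion}
M_\delta(F_C)\leq M_\delta(D)+\frac12\max_{\bi\in\I^k}M_{\delta/a_{\bi}}(F_C)
\qquad\text{for all }\delta>0.
\end{equation}

Let $b=\min_{\bi\in\I^k}a_{\bi}$. The set $D$ is a finite union of $1$-Lipschitz images of $C$, so $\ubd D\leq\ubd C<t$. Hence there is a constant $K\geq N_b(F_C)$ such that $M_\delta(D)\leq K$ for all $\delta\in(0,1]$. Given $\varepsilon\in(0,1]$, set
\[
Q=\sup_{\varepsilon\leq\delta\leq1}M_\delta(F_C),
\]
which is finite because $Q\leq N_\varepsilon(F_C)$.

Let $\delta\in[\varepsilon,1]$. If $\delta>b$, then $M_\delta(F_C)\leq N_b(F_C)\leq K$. If $\delta\leq b$, then each $\delta/a_{\bi}$ lies in $[\varepsilon,1]$, and \eqref{recursion} gives $M_\delta(F_C)\leq K+Q/2$. Therefore $Q\leq K+Q/2$, that is, $Q\leq2K$. In particular,
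\[
N_\varepsilon(F_C)\leq2K\varepsilon^{-t}.
\]
Since $K$ does not depend on $\varepsilon$, we conclude that $\ubd F_C\leq t$. \qed

\begin{thebibliography}{99}

\bibitem{BFM}
S. Baker, J.M. Fraser and \'A. M\'ath\'e, \emph{Inhomogeneous self-similar sets with overlaps}, Ergodic Theory Dynam. Systems, 39:1--18 (2019).

\bibitem{BD}
M.F. Barnsley and S. Demko, \emph{Iterated function systems and the global construction of fractals}, Proc. R. Soc. Lond. Ser. A, 399:243--275 (1985).

\bibitem{Burrell}
S.A. Burrell, \emph{On the dimension and measure of inhomogeneous attractors}, Real Anal. Exchange, 44:199--216 (2019).

\bibitem{BF}
S.A. Burrell and J.M. Fraser, \emph{The dimensions of inhomogeneous self-affine sets}, Ann. Acad. Sci. Fenn. Math., 45:313--324 (2020), arXiv:1807.08694.

\bibitem{CI}
V.V. Chepyzhov and A.A. Ilyin, \emph{On the fractal dimension of invariant sets: applications to Navier--Stokes equations}, Discrete Contin. Dyn. Syst., 10:117--135 (2004).

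\bibitem{DO}
A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris S\'er. A, 290:1135--1138 (1980).

\bibitem{Falconer}
K.J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Camb. Phil. Soc., 103:339--350 (1988).

\bibitem{FS}
D.-J. Feng and K. Simon, \emph{Dimension estimates for $C^1$ iterated function systems and repellers. Part I}, Ergodic Theory Dynam. Systems, 43 (2023), arXiv:2007.15320.

\bibitem{Fraser}
J.M. Fraser, \emph{Inhomogeneous self-similar sets and box dimensions}, Studia Math., 213:133--156 (2012).

\bibitem{carpets}
J.M. Fraser, \emph{Inhomogeneous self-affine carpets}, Indiana Univ. Math. J., 65:1547--1566 (2016).

\bibitem{Hata}
M. Hata, \emph{On some properties of set-dynamical systems}, Proc. Japan Acad. Ser. A Math. Sci., 61:99--102 (1985).

\bibitem{Hunt}
B.R. Hunt, \emph{Maximum local Lyapunov dimension bounds the box dimension of chaotic attractors}, Nonlinearity, 9:845--852 (1996).

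\bibitem{Lalley}
S.P. Lalley, \emph{The packing and covering functions of some self-similar fractals}, Indiana Univ. Math. J., 37:699--710 (1988).

\bibitem{OS}
L. Olsen and N. Snigireva, \emph{$L^q$ spectra and R\'enyi dimensions of in-homogeneous self-similar measures}, Nonlinearity, 20:151--175 (2007).

\bibitem{Wu}
Y.-F. Wu, \emph{Upper box dimension of inhomogeneous attractors of $C^1$ iterated function systems}, preprint, arXiv:2610.07950 (2026).

\end{thebibliography}

\end{document}
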